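\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{{\varepsilon,\delta}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{A short proof of the fluctuation theorem for\\
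randomly advected Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier--Stokes equations advected by an Ornstein--Uhlenbeck
field with correlation time $\eps^2$ and correlation length $\delta$.
Debussche and Hofmanov\'a obtained a law of large numbers for
$\eps=o(\delta)$ in dimensions two and three, and Gaussian fluctuations for
$\eps=o(\delta^{1+\iota})$ in dimension two. We give a short, self-contained
proof of both theorems under the same assumptions. One operator recursion
produces all the correctors, and one Sobolev product estimate controls the
linearized dynamics. The proof uses no Wiener chaos, perturbed semigroups,
paraproducts or Lorentz spaces. It also shows that the fluctuations converge
in mean square.

\smallskip\noindent
\textbf{Keywords:} Navier--Stokes equations, random advection, perturbed test
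functions, Gaussian fluctuations
\end{abstract}

\tableofcontents

\section{Introduction}

A fluid stirred by a fast, small-scale random flow looks more viscous on large
scales. To leading order this effect is deterministic. The randomness of the
stirring is visible only at the next order, and to see it one has to describe
the solution with an error smaller than the fluctuations. Debussche and
Hofmanov\'a \cite{DH} recently carried this out for the Navier--Stokes
equations with finite energy initial data. The purpose of this paper is to
give a much shorter route to their results.

Let $d=2,3$, $\T^d=(\R/2\pi\Z)^d$ and $T>0$. Let $H$ be the space of
mean-zero, divergence-free fields in $L^2(\T^d;\R^d)$. For $u_0\in H$ and
$\eps,\delta\in(0,1]$, the equation is
\begin{equation}\label{eq:u}
\partial_tu^\ed+u^\ed\cdot\nabla u^\ed+\nabla p^\ed
=\Delta u^\ed+\eps^{-1}m^\ed\cdot\nabla u^\ed,\quad
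\dv u^\ed=0,\quad u^\ed(0)=u_0 .
\end{equation}
To define the advecting field, fix a radial kernel $K\in C_c^\infty(\R^d;\R)$
and a cylindrical Wiener process $W$ on $H$. Let $K_\delta$ be the
periodization of $\delta^{-d/2}K(\cdot/\delta)$. Then $m^\ed$ is the
stationary solution of
\begin{equation}\label{eq:m}
dm^\ed=-\eps^{-2}m^\ed\,dt+\eps^{-1}K_\delta*dW .
\end{equation}
This is the field written $m(\eps^{-2}t,\delta^{-1}x)$ in \cite{DH}, in the
precise form given by equations (2.3) and (3.4) there. The kernel is rescaled
before it is periodized, and in two dimensions the same $W$ is used for all
$\eps,\delta$.

As in \cite{DH}, we consider adapted weak solutions that satisfy, almost
surely,
\begin{equation}\label{eq:energy}
\|u_t^\ed\|_{L^2}^2+2\int_0^t\|\nabla u_s^\ed\|_{L^2}^2\,ds\le\|u_0\|_{L^2}^2 .
\end{equation}
For $d=3$ the probability space may depend on the solution. For $d=2$ the
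classical theory \cite[Chapter III]{Temam} applies to each path of $m^\ed$ and
gives a unique solution, with equality in \eqref{eq:energy}.

The first result is the law of large numbers \cite[Theorem 1.1]{DH}.

\begin{theorem}\label{thm:1}
Let $d=2,3$, $u_0\in H$, and let $\eps,\delta\to0$ with $\eps=o(\delta)$.
Every sequence of weak solutions of \eqref{eq:u} satisfying
\eqref{eq:energy} has a subsequence that converges in law in $L^2(0,T;H)$.
Almost surely, the limit lies in $L^\infty(0,T;H)\cap L^2(0,T;H^1)$ and is a
weak solution of
\begin{equation}\label{eq:ulim}
\partial_tu+u\cdot\nabla u+\nabla p=(1+\nu)\Delta u,\quad\dv u=0,\quad u(0)=u_0,
\end{equation}
where $\nu=\frac1{16}\|K\|_{L^2}^2$ for $d=2$ and $\nu=\frac15\|K\|_{L^2}^2$
for $d=3$. For $d=2$ this solution is unique, and $u^\ed\to u$ in
$L^2(\Omega;L^2(0,T;H))$.
\end{theorem}

The main result is the fluctuation theorem \cite[Theorem 1.3]{DH}, which we
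obtain with a stronger mode of convergence.

\begin{theorem}\label{thm:2}
Let $d=2$, $u_0\in H$, and let $\eps,\delta\to0$ with
$\eps=o(\delta^{1+\iota})$ for some $\iota>0$. There are deterministic Fourier
multipliers $\cE=\cE^\ed$, independent of $u_0$ and with symbols of size
$O(\eps^2\delta^{-2}|k|^2)$, such that the following holds. The mean-zero,
divergence-free solution $v=v^\ed$ of
\begin{equation}\label{eq:v}
\partial_tv+v\cdot\nabla u+u\cdot\nabla v+v\cdot\nabla v+\nabla p_v
=(1+\nu)\Delta v+\cE v+\cE u,\qquad v(0)=0,
\end{equation}
is $O(\eps^2\delta^{-2})$ in $L^\infty(0,T;H)\cap L^2(0,T;H^1)$, and for every
$\beta>0$
\[
\frac{u^\ed-v^\ed-u}{\delta}\longrightarrow z
\qquad\text{in }L^2(\Omega;L^2(0,T;H^{-\beta})),
\]
hence in probability. The field $z$ is Gaussian. It is the unique mild
solution of
\begin{equation}\label{eq:z}
dz+[z\cdot\nabla u+u\cdot\nabla z+\nabla p_z]\,dt
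=(1+\nu)\Delta z\,dt+\chi\,dW\cdot\nabla u,\quad\dv z=0,\quad z(0)=0,
\end{equation}
in the sense of Section~\ref{s:z}, where $\chi=\int_{\R^2}K$.
\end{theorem}

The multiplier $\cE$ is given by a finite explicit recursion. It is not
identical to the operator used in \cite{DH}, where only the leading part of
each averaged term is kept. The form of \eqref{eq:v} and the size of $v^\ed$
are the same as in \cite[Section 10.3]{DH}. In particular, $v^\ed$ can be
omitted when $\eps=o(\delta^{3/2})$.

For transport noise that is white in time, deterministic limits with enhanced
diffusion go back to Galeati \cite{Gal}. Flandoli and Luo \cite{FL} computed
the effect of the Leray projection on the limiting viscosity. Flandoli,
Galeati and Luo \cite{FGL} obtained rates from the mild formulation in
negative Sobolev spaces, and central limit theorems were proved in this way by
Galeati and Luo \cite{GL} and by Luo and Tang \cite{LT}. Our treatment of the
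stochastic convolution follows these works. Deterministic corrections that
must be subtracted before a Gaussian limit appears also occur in the work of
Hairer and Pardoux \cite{HP}.

Dissipation enhancement by Ornstein--Uhlenbeck flows was studied by
Pappalettera \cite{Pap} and by Liu and Luo \cite{LL}. The tool used here and
in \cite{DH} is the perturbed test function method of Papanicolaou, Stroock
and Varadhan \cite{PSV}; see \cite{DP,DHM} for applications to fluids at fixed
correlation length. To our knowledge, \cite{DH} contains the only earlier
argument for Theorem~\ref{thm:2}. We take several ideas from it: a finite
expansion whose length depends on $\iota$, the cut-off at frequency
$\delta^{-1}$, the observation that the averaged terms are Fourier
multipliers, and the nonlinear form of \eqref{eq:v}. For Theorem~\ref{thm:1}
we use the same two correctors as \cite{DH}, and shorten only the computation
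of $\nu$ and the compactness argument.

\subsection{Strategy of the proof}

We show that, up to an error $o(\delta)$, the field $u^\ed$ satisfies the mild
form of the equation for $u+v^\ed$ with the added noise
$\delta\chi\,dW\cdot\nabla u$. We then subtract the two equations and invert a
linear operator. Three points keep the argument short.

\smallskip\noindent
\textbf{One operator recursion.} On the fast time scale, the linear part of
\eqref{eq:u} is $G(n)=\eps\LP(n\cdot\nabla)+\eps^2\Delta$, where $n$ is the
current value of $m^\ed$ and $\LP$ is the Leray projection. We start from the
projection onto frequencies below $\delta^{-1}$, and we repeatedly multiply by
$G$ and solve a Poisson equation. On polynomials in $n$ this equation is
triangular. In norms adapted to the scale $\delta$, each step gains a factor
$\eps/\delta$. This deterministic induction replaces the binary tree of
correctors, its chaos expansion and the derivative counting of
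\cite[Sections 6 and 12]{DH}.

\smallskip\noindent
\textbf{The averages are kept whole.} Since the cut-off is built into the
recursion, the higher order averages add up to a multiplier $\cE$ that is
small compared with $\Delta$ at all frequencies. They need not be split into
principal parts and remainders, and the heat semigroup is the only semigroup
we use.

\smallskip\noindent
\textbf{A pathwise linear estimate.} The energy inequality gives a
deterministic bound in $L^4(0,T;H^{1/2})$. By one product estimate, this bound
controls the inverse of the linearized equation on $L^2(0,T;H^{-\beta})$. This
replaces the endpoint estimate and the absorption argument of
\cite[Sections 9 and 13]{DH}. It requires no convergence of $\nabla u^\ed$,
which matters in view of Remark~\ref{r:grad}.

\subsection{Organization of the paper}

Section~\ref{s:setup} fixes notation and collects the bounds on the noise.
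Section~\ref{s:S} computes the enhanced viscosity, with a rate, and
Section~\ref{s:LLN} proves Theorem~\ref{thm:1}. Section~\ref{s:high}
constructs the corrector and $\cE$. Section~\ref{s:lin} contains the linear
estimates, and Section~\ref{s:aux} constructs $z$ and $v^\ed$.
Section~\ref{s:concl} proves Theorem~\ref{thm:2}.

\section{Setup and assumptions}\label{s:setup}

\subsection{Notations}

We assume $\eps\le\delta$ and abbreviate
\[
U=u^\ed,\qquad m=m^\ed,\qquad\eta=\eps/\delta,\qquad A=(1+\nu)\Delta,\qquad
\Lambda=(-\Delta)^{1/2}.
\]
The $L^2$ norm and inner product are $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$. The space $H^s$ consists of mean-zero,
divergence-free fields and has the norm $\|f\|_s=\|\Lambda^sf\|$. We write
$H^s(\T^d)$ for the usual Sobolev space, and $L^pH^s$ for $L^p(0,T;H^s)$.
Constants in $\lesssim$ are deterministic and independent of $\eps$ and
$\delta$. They may depend on $K$, $T$, $u_0$, $\iota$ and on fixed exponents.

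The Leray projection $\LP$ has the symbol $P_k=\Id-k\otimes k/|k|^2$, with
$P_0=0$. It is bounded on $L^p$ for $1<p<\infty$. For divergence-free $f$ we
set
\[
B(f)g=\LP(f\cdot\nabla g)=\LP\dv(f\otimes g),\qquad
G(n)=\eps B(n)+\eps^2\Delta .
\]
The operator $B(f)$ is skew-symmetric, and \eqref{eq:u} reads
$\partial_tU=\eps^{-2}G(m)U-B(U)U$.

\subsection{Ornstein--Uhlenbeck process}

Let $(e_i)$ be the real orthonormal basis of $H$ made of normalized pairs
$a\cos(k\cdot x)$, $a\sin(k\cdot x)$ with $a\perp k$. Let $k_i$ be the wave
vector of $e_i$, and write $W=\sum_ie_iW^i$. The function
$\hat K(\xi)=\int_{\R^d}K(x)e^{-\mathrm i\xi\cdot x}dx$ is real, radial and
Schwartz, and
\[
K_\delta*dW=\sum_iq_i\,dW^i,\qquad q_i=\delta^{d/2}\hat K(\delta k_i)\,e_i .
\]
For an integer $r\ge0$ put $|n|_r=\sum_{j\le r}\delta^j\|\nabla^jn\|_{L^\infty}$.
Then
\begin{equation}\label{eq:q}
\sum_i|q_i|_r^2\lesssim
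\delta^d\sum_{k\in\Z^d}\hat K(\delta k)^2(1+\delta|k|)^{2r}\lesssim1 .
\end{equation}

\begin{lemma}\label{l:m}
For all integers $r\ge0$, all $p\in[1,\infty)$ and all $\kappa>0$,
\[
\E\|\delta^r\nabla^rm_t\|_{L^p}^p\lesssim1,\qquad
\E\sup_{t\le T}|m_t|_r^p\lesssim\eps^{-\kappa}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:q}, the centered Gaussian variable $\delta^r\nabla^rm_t(x)$ has
bounded variance. This gives the first bound. Since
$e^{t/\eps^2}\nabla^rm_t(x)$ is a martingale, Doob's inequality gives
$\E\sup_{t\le\eps^2}|\delta^r\nabla^rm_t(x)|^p\lesssim1$. For $p>d$, the
Sobolev embedding on cubes of side $\delta$ yields
$\|f\|_{L^\infty}^p\lesssim\delta^{-d}(\|f\|_{L^p}^p+\|\delta\nabla f\|_{L^p}^p)$.
Covering $[0,T]$ by intervals of length $\eps^2$ and using stationarity, we
find
\[
\E\sup_{t\le T}|m_t|_r^p\lesssim\eps^{-2}\delta^{-d}\le\eps^{-2-d}.
\]
The exponent on the right does not depend on $p$. Applying this with a larger
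$p$ and using Jensen's inequality gives the second bound.
\end{proof}

The generator of $m$ is $\eps^{-2}\cM$, where
\[
\cM F(n)=-DF(n)[n]+\cC F(n),\qquad\cC F(n)=\tfrac12\sum_iD^2F(n)[q_i,q_i].
\]
Let $F$ be a continuous polynomial in $n\in C^r$ whose values are bounded
operators from $H^{-1}$ to a fixed finite-dimensional space. The process $m$
is a continuous semimartingale in every $H^s$, and $U$ is absolutely
continuous in $H^{-1}$. Hence It\^o's formula gives
\begin{equation}\label{eq:ito}
d[F(m)U]=\big[\eps^{-2}(\cM F+FG)(m)U-F(m)B(U)U\big]dt
+\eps^{-1}\sum_iDF(m)[q_i]\,U\,dW^i .
\end{equation}

\section{Enhanced diffusion}\label{s:S}

The extra viscosity comes from the operator $S=\frac12\sum_iB(q_i)^2$. The
following estimate serves for both theorems. As in \cite[Section 11]{DH}, the
symmetry $k\mapsto-k$ is what allows exponents $\gamma>1$.

\begin{lemma}\label{l:S}
For $d=2,3$, $\gamma\in(0,2)$ and $s\in\R$,
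\[
\|(S-\nu\Delta)f\|_{s-2-\gamma}\lesssim\delta^\gamma\|f\|_s .
\]
\end{lemma}

\begin{proof}
Write the $e_i$ in terms of the fields $be^{\mathrm ik\cdot x}$, where $b$ runs
through an orthonormal basis of $k^\perp$. The operator
$B(be^{\mathrm ik\cdot x})$ sends $ae^{\mathrm i\ell\cdot x}$ to
$\mathrm i(b\cdot\ell)P_{k+\ell}\,a\,e^{\mathrm i(k+\ell)\cdot x}$, and
$\sum_b(b\cdot\ell)^2=|P_k\ell|^2$. So $S$ is a Fourier multiplier. With
$\theta=\ell/|\ell|$, its symbol is the symmetric matrix
\[
-\frac{|\ell|^2}{2(2\pi)^d}\,\Sigma(\ell),\qquad
\Sigma(\ell)=\delta^d\sum_{k\ne0}\hat K(\delta k)^2\,|P_k\theta|^2\,
P_\ell P_{k+\ell}P_\ell .
\]
It suffices to show that
$a\cdot\Sigma(\ell)a=2(2\pi)^d\nu+O(\delta^\gamma|\ell|^\gamma)$ for all unit
vectors $a\perp\ell$. Set
\[
g(\xi)=\hat K(\xi)^2\,|P_\xi\theta|^2\,|P_\xi a|^2,\qquad
w_k=|k|^{-\gamma}(1+\delta|k|)^{-4}.
\]
Since $\gamma<d<4$, we have $\delta^d\sum_{k\ne0}w_k\lesssim\delta^\gamma$.

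By the symmetry $k\mapsto-k$, the factor $|P_{k+\ell}a|^2$ in
$a\cdot\Sigma(\ell)a$ can be replaced by
$\frac12(|P_{k+\ell}a|^2+|P_{k-\ell}a|^2)$. The function
$\xi\mapsto|P_\xi a|^2$ is homogeneous of degree zero and smooth away from the
origin. By Taylor's formula, this average differs from $|P_ka|^2$ by at most a
constant times $\min(1,|\ell|^2/|k|^2)\le|\ell|^\gamma|k|^{-\gamma}$. Thus
\[
a\cdot\Sigma(\ell)a=\delta^d\sum_{k\ne0}g(\delta k)+O(\delta^\gamma|\ell|^\gamma).
\]
Next, $|D^2g(\xi)|\lesssim|\xi|^{-2}(1+|\xi|)^{-4}$. So for $k\ne0$ the value
$g(\delta k)$ differs by $O(w_k)$ from the mean of $g$ over the cube of side
$\delta$ centered at $\delta k$. The cube centered at the origin contributes
$O(\delta^d)$ to $\int g$. Hence
$\delta^d\sum_{k\ne0}g(\delta k)=\int g+O(\delta^\gamma)$.

Finally, the mean of $(1-\omega_1^2)(1-\omega_2^2)$ over the unit sphere is
$1-\frac2d+\frac1{d(d+2)}$. This equals $\frac18$ for $d=2$ and $\frac25$ for
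$d=3$. Since $\hat K$ is radial and $\int\hat K^2=(2\pi)^d\|K\|_{L^2}^2$, we
obtain $\int g=2(2\pi)^d\nu$.
\end{proof}

\section{Law of large numbers}\label{s:LLN}

In this section we prove Theorem~\ref{thm:1}. For a basis vector $h$ and
$f\in L^2H$, define the residual in the weak form of \eqref{eq:ulim} by
\[
\rho_h(f)(t)=\langle f_t-u_0,h\rangle
-\int_0^t\big(\langle f,Ah\rangle+\langle f,f\cdot\nabla h\rangle\big)\,ds .
\]
The map $\rho_h:L^2H\to L^2(0,T)$ is continuous.

\subsection{Second order expansion}

We claim that, with a constant depending on $h$,
\begin{equation}\label{eq:res}
\|\rho_h(U)\|_{L^2(\Omega\times(0,T))}\lesssim\eta+\delta .
\end{equation}
Let $\psi(n)=-\eps B(n)h+\frac{\eps^2}2B(n)^2h$. Then
$\cM\psi=\eps Bh-\eps^2B^2h+\eps^2Sh$. Formula \eqref{eq:ito} with
$F(n)f=\langle f,h+\psi(n)\rangle$ gives
\begin{align*}
d\langle U,h+\psi(m)\rangle
={}&\big[\langle U,(\Delta+S)h\rangle+\langle U,U\cdot\nabla h\rangle\big]dt\\
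&+\big[\tfrac\eps2\langle m\cdot\nabla U,B(m)^2h\rangle
-\langle\nabla U,\nabla\psi(m)\rangle-\langle U\cdot\nabla U,\psi(m)\rangle\big]dt\\
&+\sum_i\big[-\langle U,q_i\cdot\nabla h\rangle
+\tfrac\eps2\langle U,B(q_i)B(m)h+B(m)B(q_i)h\rangle\big]dW^i .
\end{align*}
By Lemma~\ref{l:S}, replacing $\Delta+S$ by $A$ costs $O(\delta)$. The first
bound of Lemma~\ref{l:m}, the Leibniz rule, H\"older's inequality and the
$L^p$ boundedness of $\LP$ show that, in $L^p(\Omega\times\T^d)$ for every
$p<\infty$,
\[
\psi(m)=O(\eps),\qquad\nabla\psi(m)=O(\eta),\qquad\eps|m|\,|B(m)^2h|=O(\eta),
\]
\[
\eps\big(B(q_i)B(m)h+B(m)B(q_i)h\big)=O(\eta|q_i|_1).
\]
By \eqref{eq:energy} and interpolation, we have deterministic space-time
bounds for $\nabla U$ in $L^2$, for $U$ in $L^{10/3}$, and so for
$U\cdot\nabla U$ in $L^{5/4}$. Therefore the boundary terms
$\langle U,\psi(m)\rangle$ and the time integral of the second line are
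$O(\eta)$ in $L^2(\Omega)$. In the third line, Bessel's inequality gives
$\sum_i\langle U,q_i\cdot\nabla h\rangle^2\lesssim\delta^d$. By It\^o's
isometry and \eqref{eq:q}, the martingale is $O(\delta^{d/2}+\eta)$ in
$L^2(\Omega)$. This proves \eqref{eq:res}.

\subsection{Compactness and passage to the limit}

We use the following form of Prokhorov's theorem
\cite[Chapter 3, Theorem 2.2]{EK}. A sequence of laws on a complete separable
metric space is relatively compact if, for each $a>0$, the $a$-neighborhood of
some compact set has mass at least $1-a$ under all but finitely many of them.

Fix $a>0$. By \eqref{eq:energy}, $U$ is within $a/2$ in $L^2H$ of its
projection onto a fixed finite set of basis vectors $h$. For each of them,
$\langle U,h\rangle-\rho_h(U)$ is bounded and Lipschitz in time with
deterministic constants. So it lies in a fixed compact subset of $L^2(0,T)$.
By \eqref{eq:res}, the criterion is satisfied.

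Any limit law is carried by the functions that obey the bounds in $L^\infty H$
and $L^2H^1$ given by \eqref{eq:energy}, since these form a closed subset of
$L^2H$. By \eqref{eq:res} and the continuity of $\rho_h$, it is also carried by
$\{\rho_h=0\text{ for all }h\}$, that is, by weak solutions of
\eqref{eq:ulim}. For $d=2$ there is exactly one such solution $u$
\cite[Chapter III]{Temam}. Then $U\to u$ in probability in $L^2H$, and in mean
square by \eqref{eq:energy}. This proves Theorem~\ref{thm:1}.\qed

\begin{remark}\label{r:grad}
The fluctuation argument in \cite{DH} uses strong convergence of $U$ in
$L^2H^1$, stated there as Corollary 5.2. This fails unless $K=0$ or $u_0=0$.
Indeed, for $d=2$ the energy equalities for \eqref{eq:u} and \eqref{eq:ulim}
give $\int_0^t\|\nabla U\|^2\to(1+\nu)\int_0^t\|\nabla u\|^2$ for almost every
$(\omega,t)$, along a subsequence. We only use convergence in $L^2H$.
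\end{remark}

\section{Higher order expansion}\label{s:high}

From now on $d=2$ and $\eps\le\delta^{1+\iota}$, so that
$\eta\le\eps^{\iota/(1+\iota)}$. Let $N=\lceil2+1/\iota\rceil$. Then
\begin{equation}\label{eq:N}
\eta^{N-1}\le\eps .
\end{equation}
The variable $n$ ranges over the divergence-free $C^{2N}$ fields, with the norm
$|n|=|n|_{2N}$. Everything in this section is deterministic.

\subsection{The Poisson equation}

Let $Y$ be a Banach space. By a polynomial with values in $Y$ we mean a sum
$F(n)=\sum_{j=0}^{N+1}F^{(j)}(n,\dots,n)$ of bounded symmetric multilinear
maps. We let $[F]$ be the sum of the norms of the $F^{(j)}$.

\begin{lemma}\label{l:poisson}
There are linear maps sending a polynomial $F$ to a polynomial $F^\sharp$ of no
larger degree and to a constant $\overline F\in Y$, such that
\[
\cM F^\sharp+F=\overline F,\qquad[F^\sharp]+\|\overline F\|_Y\lesssim[F].
\]
The implicit constant does not depend on $Y$. If $F$ is homogeneous of odd
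degree, then $\overline F=0$.
\end{lemma}

\begin{proof}
For constant $F$ put $F^\sharp=0$ and $\overline F=F$. Let $F$ be homogeneous
of degree $j\ge1$, so that $\cM F=-jF+\cC F$. The polynomial $\cC F$ vanishes
if $j=1$. Otherwise it is homogeneous of degree $j-2$, and $[\cC F]\lesssim[F]$
by \eqref{eq:q}. Define inductively
\[
F^\sharp=\tfrac1j\big(F+(\cC F)^\sharp\big),\qquad
\overline F=\tfrac1j\,\overline{\cC F}.
\]
All the claims follow by induction on $j$.
\end{proof}

\subsection{Construction of the corrector}

Let $\Pi$ be the projection of $H$ onto the frequencies $|k|\le\delta^{-1}$,
and let $J=1+\delta\Lambda$. For $s\ge0$, let $Y_s$ be the space of bounded
operators $L:H^{1-s}\to\Pi H$, normed by the best constant $c$ in
\[
\|Lf\|_{-1}\le c\,\|J^{-s}f\|_1 .
\]
These norms increase with $s$. We write $[F]_s$ for the norm of a polynomial
with values in $Y_s$. Products of polynomials are taken pointwise in $n$.

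\begin{proposition}\label{p:corr}
There are polynomials $\Psi$, $R$ and a Fourier multiplier $\cE=\Pi\cE$ such
that $\Phi=\Pi+\eps\Pi B+\Psi$ satisfies
\begin{equation}\label{eq:cell}
\cM\Phi+\Phi G=\eps^2\big(\Pi\Delta+\Pi S+\cE+R\big),
\end{equation}
and
\begin{equation}\label{eq:bounds}
[\Psi]_2\lesssim\eps^2,\qquad[R]_0\lesssim\eps,\qquad
\|\cE f\|_{s-2}\lesssim\eta^2\|f\|_s\quad(s\in\R).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The recursion.} Define $\Phi_0,\dots,\Phi_N$ and
$F_0,\dots,F_N$ by
\[
\Phi_0=\Pi,\qquad F_j=\Phi_jG,\qquad\Phi_{j+1}=F_j^\sharp .
\]
The degree of $\Phi_j$ is at most $j$. The first terms are
\[
\Phi_1=\eps\Pi B,\qquad\overline{F_0}=\eps^2\Pi\Delta,\qquad
\Phi_2=\tfrac12\eps^2\Pi B^2+\eps^3\Pi B\Delta,\qquad
\overline{F_1}=\eps^2\Pi S .
\]
Summing the identities $\cM\Phi_{j+1}+\Phi_jG=\overline{F_j}$ over $0\le j<N$
gives \eqref{eq:cell}, with
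\[
\Psi=\sum_{j=2}^N\Phi_j,\qquad
\cE=\eps^{-2}\sum_{j=2}^{N-1}\overline{F_j},\qquad R=\eps^{-2}F_N .
\]

\emph{Step 2: Each factor $G$ gains $\eta$.} Let $0\le s\le2N$ be an integer.
For functions $g$ on $\T^2$, the norm $\|J^sg\|$ is equivalent to
$\sum_{j\le s}\delta^j\|\nabla^jg\|$, uniformly in $\delta$. By the Leibniz
rule, multiplication by a component of $n$ has norm $O(|n|)$ for
$\|J^s\cdot\|$. By duality, the same holds for $\|J^{-s}\cdot\|$. The two
expressions for $B$ therefore give
\begin{equation}\label{eq:B}
\|J^{-s}B(n)f\|\lesssim|n|\,\|J^{-s}f\|_1,\qquad
\|J^{-s}B(n)f\|_{-1}\lesssim|n|\,\|J^{-s}f\| .
\end{equation}
Since $\eps\Lambda\le\eta J$, it follows for $2\le s\le2N$ that
\[
\|J^{-s}\eps B(n)f\|_1\lesssim\eta|n|\,\|J^{2-s}f\|_1,\qquad
\|J^{-s}\eps^2\Delta f\|_1\le\eta^2\|J^{2-s}f\|_1 .
\]
Symmetrization does not increase the norm of a multilinear map. So for every
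polynomial $F$ of degree at most $N$,
\begin{equation}\label{eq:gain}
[F\,\eps B]_{s-2}\lesssim\eta\,[F]_s,\qquad
[F\,\eps^2\Delta]_{s-2}\le\eta^2[F]_s .
\end{equation}

\emph{Step 3: The induction.} Since $J\le2$ on $\Pi H$, the second bound in
\eqref{eq:B} gives
\begin{equation}\label{eq:first}
\|\Pi B(n)f\|_{-1}\lesssim|n|\,\|J^{-2N}f\| .
\end{equation}
Combining this with the first bound in \eqref{eq:B} and with
$\eps\Lambda\le\eta J$, we get
\begin{equation}\label{eq:start}
[\eps^2\Pi B^2]_{2N-2}\lesssim\eps^2,\qquad
[\eps^3\Pi B\Delta]_{2N-2}\lesssim\eps^2\eta .
\end{equation}
These are the two terms of $F_1$. By Lemma~\ref{l:poisson}, \eqref{eq:gain} and
induction,
\[
[F_j]_{2(N-j)}\lesssim\eps^2\eta^{j-1},\qquad1\le j\le N .
\]
Hence $[\Psi]_2\lesssim\eps^2$, and $[R]_0\lesssim\eta^{N-1}\le\eps$ by
\eqref{eq:N}.

\emph{Step 4: The multiplier.} For $j\ge3$, Step 3 gives
$\|\overline{F_j}\|_{Y_0}\lesssim\eps^2\eta^2$. The same holds for $j=2$.
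Indeed, $[F_2-\frac12\eps^3\Pi B^3]_0\lesssim\eps^2\eta^2$ by \eqref{eq:start}
and \eqref{eq:gain}, and $\overline{\Pi B^3}=0$. Thus
$\|\cE f\|_{-1}\lesssim\eta^2\|f\|_1$.

Call $F$ covariant if $F(\tau n)=\tau F(n)\tau^{-1}$ for every translation
$\tau$ of $\T^2$. Both $\Pi$ and $G$ are covariant, and so are products and
homogeneous parts of covariant polynomials. The map $\cC$ preserves
covariance, because $\tau$ acts as a rotation on each cosine--sine pair among
the $q_i$. Hence each $\overline{F_j}$ commutes with translations. So $\cE$ is
a Fourier multiplier, and the bound for $s=1$ extends to all $s$.
\end{proof}

\section{Convective estimate}\label{s:lin}

It suffices to prove Theorem~\ref{thm:2} for $\beta\in(0,1/2)$. We fix such a
$\beta$ and set
\[
X=L^2H^{-\beta},\qquad\cI f(t)=\int_0^te^{(t-s)A}f_s\,ds,\qquad
\cZ[f_i](t)=\sum_i\int_0^te^{(t-s)A}f_i(s)\,dW^i_s .
\]
For $s\in\R$, $1\le p\le2$ and progressively measurable $f_i$, we have the
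standard heat estimates
\begin{gather}
\|e^{tA}f\|_{L^2H^s}\lesssim\|f\|_{s-1},\qquad
\|\cI f\|_{L^2H^s}\lesssim\|f\|_{L^pH^{s-3+2/p}},\label{eq:heat}\\
\E\|\cZ[f_i]\|_X^2\lesssim\E\int_0^T\sum_i\|f_i\|_{-1-\beta}^2\,dt .\label{eq:sheat}
\end{gather}
All three follow mode by mode from
$\|e^{-(1+\nu)|k|^2t}\|_{L^r(0,\infty)}\le|k|^{-2/r}$. For the second, use
Young's inequality with $1/r=3/2-1/p$, and then Minkowski's inequality to sum
over $k$. For the third, use It\^o's isometry.

\begin{proposition}\label{p:lin}
Let $g,g'$ have norm at most $L$ in $L^4H^{1/2}$, and put
\[
\cT y=\cI\big[B(g)y+B(y)g'-\cE y\big].
\]
If $\eta$ is small enough, then $\Id+\cT$ is invertible on $X$, and the
operator norms of $\cT$ and $(\Id+\cT)^{-1}$ are bounded in terms of $L$,
uniformly in $\eps,\delta$. The same holds with $\cE$ replaced by $0$.
\end{proposition}

\begin{proof}
We use the classical product rule
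\[
\|g\varphi\|_{H^\beta(\T^2)}\lesssim
\|g\|_{H^{1/2}(\T^2)}\|\varphi\|_{H^{1/2+\beta}(\T^2)} .
\]
It follows from the Cauchy--Schwarz inequality in Fourier variables, because
for $0<\beta<1/2$
\[
\sum_{k\in\Z^2}(1+|k|)^{-1}(1+|\ell-k|)^{-1-2\beta}\lesssim(1+|\ell|)^{-2\beta}.
\]
Taking for $\varphi$ the gradient of a test function, we obtain
\[
\|B(g)y\|_{-3/2-\beta}+\|B(y)g\|_{-3/2-\beta}\lesssim\|g\|_{1/2}\|y\|_{-\beta}.
\]
Apply \eqref{eq:heat} with $p=4/3$ to these terms, and with $p=2$ to $\cE y$.
This gives
\begin{equation}\label{eq:T}
\|\cT y\|_X\le c_0\big(\|g\|_{L^4H^{1/2}}+\|g'\|_{L^4H^{1/2}}+\eta^2\big)\|y\|_X .
\end{equation}
Assume $c_0\eta^2\le1/4$. Divide $[0,T]$ into intervals $I_j$ on each of which
$g$ and $g'$ have $L^4H^{1/2}$ norm at most $1/(8c_0)$. The number of intervals
can be bounded in terms of $L$. Since $\cT y(t)$ only involves times before
$t$, the operator $\cT$ is block triangular for the decomposition
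$X=\bigoplus_jL^2(I_j;H^{-\beta})$. By \eqref{eq:T}, all blocks are bounded in
terms of $L$. By \eqref{eq:T} applied to $g\mathbf1_{I_j}$ and
$g'\mathbf1_{I_j}$, the diagonal blocks have norm at most $1/2$. Solving block
by block proves the claim.
\end{proof}

Since $\|f\|_{1/2}^2\le\|f\|\,\|f\|_1$, bounds in $L^\infty H\cap L^2H^1$ imply
bounds in $L^4H^{1/2}$. We also record two consequences of H\"older's
inequality and the Sobolev embeddings. For $0<\kappa<1$,
\begin{equation}\label{eq:nl}
\|B(f)f\|_{-1}\lesssim\|f\|_{L^4}^2\lesssim\|f\|\,\|f\|_1,\qquad
\|B(f)f\|_{-\kappa}\lesssim\|f\|_{L^{2/\kappa}}\|f\|_1\lesssim\|f\|_1^2 .
\end{equation}

\section{Limiting and auxiliary equations}\label{s:aux}

\subsection{Limit stochastic integral}

\begin{lemma}\label{l:noise}
The Wiener integral $\zeta=\chi\,\cZ[B(e_i)u]$ belongs to $L^2(\Omega;X)$, and
\[
\zeta^\ed:=\delta^{-1}\cZ[\Pi B(q_i)U]\longrightarrow\zeta
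\qquad\text{in }L^2(\Omega;X).
\]
\end{lemma}

\begin{proof}
We have $\langle B(e_i)f,e_l\rangle=\langle e_i\cdot\nabla f,e_l\rangle
=-\langle f,e_i\cdot\nabla e_l\rangle$. Bessel's inequality in $i$, applied to
both expressions, gives
\[
\sum_i\langle B(e_i)f,e_l\rangle^2\lesssim\min\big(\|f\|_1^2,|k_l|^2\|f\|^2\big)
\le|k_l|^\beta\|f\|^\beta\|f\|_1^{2-\beta}.
\]
Since $\sum_l|k_l|^{-2-\beta}<\infty$, it follows that
\begin{equation}\label{eq:HS}
\int_0^T\sum_i\|B(e_i)f\|_{-1-\beta}^2\,dt\lesssim
\|f\|_{L^2H}^\beta\|f\|_{L^2H^1}^{2-\beta}.
\end{equation}
With \eqref{eq:sheat}, this proves the first claim. Next,
\[
\delta^{-1}\Pi B(q_i)U-\chi B(e_i)u
=\hat K(\delta k_i)\Pi B(e_i)(U-u)+\big(\hat K(\delta k_i)\Pi-\hat K(0)\big)B(e_i)u .
\]
Insert this in \eqref{eq:sheat}. The contribution of the first term tends to
zero by \eqref{eq:HS}, \eqref{eq:energy} and Theorem~\ref{thm:1}. That of the
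second tends to zero by \eqref{eq:HS} and dominated convergence.
\end{proof}

\subsection{Fluctuation limit}\label{s:z}

Put $\cT^0y=\cI[B(u)y+B(y)u]$. A mild solution of \eqref{eq:z} is a random
element $z$ of $X$ with $(\Id+\cT^0)z=\zeta$. By Proposition~\ref{p:lin}, there
is exactly one, namely
\[
z=(\Id+\cT^0)^{-1}\zeta\in L^2(\Omega;X).
\]
It is Gaussian, being the image of a Wiener integral under a deterministic
bounded linear map. By uniqueness, it does not depend on $\beta\in(0,1/2)$.
Uniqueness on each interval $[0,t]$ shows that it is adapted.

\subsection{Macroscopic correction}

\begin{lemma}\label{l:v}
Equation \eqref{eq:v} has a unique solution $v\in L^\infty H\cap L^2H^1$. For
small $\eta$, its norm in this space is $O(\eta^2)$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:v} says that $V=u+v$ solves
\begin{equation}\label{eq:V}
\partial_tV=AV+\cE V-B(V)V,\qquad V(0)=u_0 .
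\end{equation}
This is the two-dimensional Navier--Stokes system with an added linear term
that is bounded on $H$, since $\cE=\Pi\cE$ is a multiplier. The classical
existence and uniqueness proofs apply to it. Testing \eqref{eq:v} with $v$ and
using $\|v\|_{L^4}^2\lesssim\|v\|\,\|v\|_1$ and \eqref{eq:bounds}, we obtain for
small $\eta$
\[
\tfrac12\tfrac d{dt}\|v\|^2+\|v\|_1^2
\le\langle\cE(u+v),v\rangle-\langle B(v)u,v\rangle
\le\tfrac12\|v\|_1^2+c\,(\eta^4+\|v\|^2)\|u\|_1^2 .
\]
Gr\"onwall's lemma gives the bound.
\end{proof}

\section{Error terms and conclusion}\label{s:concl}

\subsection{Error terms}

We measure how far $U$ is from solving the mild form of \eqref{eq:V}.

\begin{proposition}\label{p:defect}
Let $w=U-e^{tA}u_0-\cI[\cE U-B(U)U]$. Then $\delta^{-1}w\to\zeta$ in
$L^2(\Omega;X)$.
\end{proposition}

\begin{proof}
\emph{Step 1: High frequencies.} By \eqref{eq:energy}, \eqref{eq:bounds} and
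\eqref{eq:nl}, the field $\cE U-B(U)U$ is bounded in $L^2H^{-1}$. By
\eqref{eq:heat}, $w$ is bounded in $L^2H^1$. Hence
$\|(\Id-\Pi)w\|_X\lesssim\delta^{1+\beta}$.

\emph{Step 2: The equation at low frequencies.} Let
$\Xi_t=\Phi(m_t)-\Pi=\eps\Pi B(m_t)+\Psi(m_t)$. By \eqref{eq:ito} and
\eqref{eq:cell}, the corrected field $\tilde U=\Pi U+\Xi U$ satisfies
\begin{align*}
d\tilde U={}&\big[A\tilde U+\cE U-\Pi B(U)U+r-\Xi B(U)U\big]dt\\
&+\sum_i\big[\Pi B(q_i)U+\eps^{-1}D\Psi(m)[q_i]U\big]dW^i,
\end{align*}
where $r=-A\Xi U+\Pi(S-\nu\Delta)U+R(m)U$. Duhamel's formula in the
finite-dimensional space $\Pi H$ gives
\begin{equation}\label{eq:low}
\Pi w-\delta\zeta^\ed
=-\Xi U+e^{tA}\Xi_0u_0+\cI r-\cI[\Xi B(U)U]+\eps^{-1}\cZ\big[D\Psi(m)[q_i]U\big].
\end{equation}

\emph{Step 3: The estimates.} Fix $\kappa>0$ with $(1+\iota)(1-2\kappa)>1$. Let
$\Gamma=\sup_{t\le T}(1+|m_t|)^{N+1}$. By Lemma~\ref{l:m},
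$\|\Gamma\|_{L^2(\Omega)}\lesssim\eps^{-\kappa}$. We have
\begin{equation}\label{eq:Xi}
\|\Xi_tf\|\lesssim\eps\Gamma\|f\|_1,\qquad
\|\Xi_tf\|_{-1}\lesssim\eps\Gamma\|J^{-1}f\| .
\end{equation}
For the part $\eps\Pi B$, these bounds follow from \eqref{eq:B} and
\eqref{eq:first}. For the part $\Psi$, they follow from
$[\Psi]_2\lesssim\eps^2\le\eps\delta$, since $\delta\Lambda\le1$ on $\Pi H$ and
$\delta\Lambda\le J$.

By \eqref{eq:Xi}, \eqref{eq:heat} and \eqref{eq:energy}, the two boundary terms
in \eqref{eq:low} satisfy
\[
\|\Xi U\|_X+\|e^{tA}\Xi_0u_0\|_X\lesssim
\eps\Gamma\big(\|U\|_{L^2H^1}+\|u_0\|\big)\lesssim\eps\Gamma .
\]
For the three parts of $r$ we use, in turn, \eqref{eq:Xi}, Lemma~\ref{l:S} with
$\gamma=1+\beta$ and $s=1$, and $[R]_0\lesssim\eps$. This gives
\[
\|\cI r\|_X\lesssim\|r\|_{L^2H^{-2-\beta}}\lesssim
(\eps\Gamma+\delta^{1+\beta})\|U\|_{L^2H^1}.
\]
For the nonlinear term we use \eqref{eq:heat} with $p=1$, then \eqref{eq:Xi},
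the inequality $J^{-1}\le(\delta\Lambda)^{-\kappa}$ and \eqref{eq:nl}:
\[
\|\cI[\Xi B(U)U]\|_X\lesssim\eps\Gamma\delta^{-\kappa}\|B(U)U\|_{L^1H^{-\kappa}}
\lesssim\eps^{1-\kappa}\Gamma\|U\|_{L^2H^1}^2 .
\]
Finally, $\|D\Psi(m)[q_i]U\|_{-1}\lesssim\eps^2\Gamma|q_i|\,\|U\|_1$. By
\eqref{eq:sheat} and \eqref{eq:q}, the last term of \eqref{eq:low} is
$O(\eps^{1-\kappa})$ in $L^2(\Omega;X)$. Together with Step 1, these bounds give
\[
\|w-\delta\zeta^\ed\|_{L^2(\Omega;X)}\lesssim\delta^{1+\beta}+\eps^{1-2\kappa}
=o(\delta).
\]
Lemma~\ref{l:noise} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

The assertions about $\cE$, $z$ and $v$ were proved in
Proposition~\ref{p:corr}, Section~\ref{s:z} and Lemma~\ref{l:v}. It remains to
show that $z^\ed=\delta^{-1}(U-V)$ converges to $z$. Put
\[
\cT^\ed y=\cI\big[B(U)y+B(y)V-\cE y\big].
\]
We have $B(U)U-B(V)V=B(U)(U-V)+B(U-V)V$. So the definition of $w$ and the mild
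form of \eqref{eq:V} give $(\Id+\cT^\ed)z^\ed=\delta^{-1}w$. Since
$(\Id+\cT^0)z=\zeta$, it follows that
\[
(\Id+\cT^\ed)(z^\ed-z)=(\delta^{-1}w-\zeta)-(\cT^\ed-\cT^0)z .
\]
The fields $U$ and $V$ obey deterministic bounds in $L^4H^{1/2}$. By
Proposition~\ref{p:lin}, applied path by path, $\cT^\ed$ and
$(\Id+\cT^\ed)^{-1}$ are bounded by a deterministic constant. In view of
Proposition~\ref{p:defect}, it suffices to show that $(\cT^\ed-\cT^0)y\to0$ in
$L^2(\Omega;X)$ for every $y\in L^2(\Omega;X)$.

By uniform boundedness and density, we may assume that $y$ is a bounded
function of $(\omega,t,x)$. Then \eqref{eq:heat} and \eqref{eq:bounds} give
\[
\|(\cT^\ed-\cT^0)y\|_X=\big\|\cI[B(U-u)y+B(y)v-\cE y]\big\|_X
\lesssim\|y\|_{L^\infty}\big(\|U-u\|_{L^2H}+\|v\|_{L^2H}+\eta^2\big).
\]
The right-hand side tends to zero in $L^2(\Omega)$ by Theorem~\ref{thm:1} and
Lemma~\ref{l:v}. Hence $z^\ed\to z$ in $L^2(\Omega;X)$.\qed

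\end{document}
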